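\documentclass[letterpaper,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\RM}{{\rm RM}}

\begin{document}

\title{Degree Bounds for Boolean Functions with Many Flat Spectra and Construction of Nonquadratic Bent Sets of Half the Kerdock Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Walsh-Hadamard and nega-Hadamard transforms are two of the $2^n$ transforms given by the standard complete set of mutually unbiased bases. We prove that an $n$-variable Boolean function $f$ of degree $d\ge3$ has a flat spectrum under at most $(2^n-2^d)/(2^{d-1}-1)$ of them. For even $n$, we prove that $f+q$ is bent for at most $(2^{n-1}-2^{d-1})/(2^{d-1}-1)$ forms $q$ of the Kerdock set, and for less than a fraction $2^{1-d(d-1)/2}$ of all quadratic forms. The three bounds are tight up to small constant factors, the first two under a divisibility condition on $n$. We then construct sets of $2^{n-r}$ functions with pairwise bent sums, all but $2^r$ of which are bent-negabent of degree $r+1$. In particular, nonquadratic bent sets can have $2^{n-2}$ members, half the maximum size of any bent set, whereas the construction of Bey and Kyureghyan gives about $2^{n/2}$. We also obtain codes with the minimum distance and one quarter of the size of the Kerdock code that are not equivalent to subcodes of the second-order Reed-Muller code.
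\end{abstract}

\section{Introduction}

A Boolean function used in a cipher or in a sequence family should have high algebraic degree and low correlation with many simple functions. These two demands compete. The first instance of this is the theorem of Rothaus \cite{Rothaus76}: a {\it bent} function in $n$ variables, that is, a function with flat Walsh-Hadamard spectrum, has degree at most $\frac n2$ when $n\ge4$.

Riera and Parker \cite{Riera06} proposed to demand a flat spectrum under several unitary transforms at once. The best studied case is that of {\it bent-negabent} functions, which are flat under the Walsh-Hadamard and the nega-Hadamard transform. It is a small case of an older notion. A set of Boolean functions is a {\it bent set} if the sum of any two distinct members is bent, and $f$ is bent-negabent exactly when $0$, $f$ and the elementary symmetric function $\sigma_2$ form a bent set of size three. The earlier work closest to ours is the following.

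\begin{enumerate}
\item In \cite{Parker07}, Parker and Pott asked for the largest degree of a bent-negabent function. Su, Pott and Tang \cite{Su13} showed that it is $\frac n2$, so the second flat spectrum costs nothing in degree. The bound $\lceil\frac n2\rceil$ for a single flat spectrum was proved for negabent functions in \cite{Stanica12} and for the other transforms in $\{H,N\}^n$ in \cite{GPS13}.

\item In \cite{AM18,AM17}, Anbar and Meidl studied {\it $c$-bent$_4$} functions, $c\in\F_{2^n}$. Here $c=0$ means bent and $c=1$ means negabent. Together with the identity, the $2^n$ underlying transforms give the standard complete set of mutually unbiased bases \cite{WF89,Kantor26}. They found a quadratic monomial that is $c$-bent$_4$ for many $c$, and a cubic monomial that is $c$-bent$_4$ only for $c=1$. This suggests the general form of the question of Parker and Pott.

{\it Problem 1:} How many flat spectra can a function of degree $d$ have?

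\item A bent set in $n$ variables has at most $2^{n-1}$ members. The Kerdock set \cite{Kerdock72} attains this bound, and so do many other sets of quadratic forms \cite{Kantor82,CCKS97}. In \cite{BK08}, Bey and Kyureghyan derived linked symmetric designs from arbitrary bent sets (see also \cite{JLS19}). They gave bent sets of arbitrary degree whose size is about $2^{n/2}$, the square root of the Kerdock size. We know of no nonquadratic bent sets of a larger order of magnitude in the literature. The extremal case is a long-standing question, recorded by Carlet \cite{Carlet21}.

{\it Problem 2:} How large can a nonquadratic bent set be? Can a code that is not equivalent to a subcode of $\RM(2,n)$ have the parameters of the Kerdock code?
\end{enumerate}

The contributions of this paper are as follows.
\begin{itemize}
\item In Section III, we attach to a Boolean function a {\it leading form}, which records the $2$-adically dominant terms of its numerical normal form. Each flat spectrum imposes a system of linear equations on this one object.

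\item In Section IV, we answer Problem 1 for three families of transforms. A function $f$ of degree $d\ge3$ is $c$-bent$_4$ for at most $\frac{2^n-2^d}{2^{d-1}-1}$ values of $c$. The sum $f+q$ is bent for at most $\frac{2^{n-1}-2^{d-1}}{2^{d-1}-1}$ Kerdock forms $q$, and for less than a fraction $2^{1-d(d-1)/2}$ of all quadratic forms $q$.

\item In Section V, we show that these bounds are close to best possible, and we determine the order of magnitude in Problem 2: it is $2^n$. For every even $n\ge6$ there is a nonquadratic bent set of size $2^{n-4}$. If $2r\mid n$ and $n\ge4r\ge8$, there is one of size $2^{n-r}$ and degree $r+1$. The case $r=2$ gives half the Kerdock size. The case $r=3$ gives codes of one quarter of the Kerdock size that are not equivalent to subcodes of $\RM(2,n)$.
\end{itemize}

We do not settle the second question in Problem 2. The bounds of Section IV compare one function with many quadratic forms, and they do not exclude a nonquadratic bent set of size exactly $2^{n-1}$.

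\section{Preliminaries}

We write $\mathcal B_n$ for the set of Boolean functions on $\F_2^n$, $\deg(f)$ for the algebraic degree, and $\wt$ for the Hamming weight. The sign $+$ is used in every ring, and an element of $\F_2$ in an exponent is read as the integer $0$ or $1$. A function $U:\F_2^n\to\{\pm1,\pm i\}$ is {\it flat} if
$$\widehat U(u)=\sum_{x\in\F_2^n}U(x)(-1)^{u\cdot x}$$
has absolute value $2^{n/2}$ for all $u\in\F_2^n$. Thus $f$ is bent if $(-1)^{f(x)}$ is flat, and negabent if $(-1)^{f(x)}i^{\wt(x)}$ is flat. Put $\sigma_1(x)=\sum_jx_j$ and $\sigma_2(x)=\sum_{j<k}x_jx_k$.

\begin{Fact}(\cite{Parker07,Su13})\label{Fact1}
We have $i^{\wt(x)}=i^{\sigma_1(x)}(-1)^{\sigma_2(x)}$. If $n$ is even, then $\sigma_2$ is bent, and $f$ is negabent if and only if $f+\sigma_2$ is bent.
\end{Fact}

We identify $\F_{2^n}$ with $\F_2^n$ by means of a self-dual basis, which exists for every $n$ \cite{SL80}. If $\Tr$ is the absolute trace, then $x\cdot y=\Tr(xy)$ and $\sigma_1(x)=\Tr(x)$. For $c\in\F_{2^n}$, the function $f$ is {\it $c$-bent$_4$} if $(-1)^{f(x)}i^{\wt(cx)}$ is flat. A function is flat exactly when its nontrivial autocorrelations vanish, and $i^{\wt(x+a)}=i^{\wt(x)}i^{\wt(a)}(-1)^{a\cdot x}$. Hence $f$ is $c$-bent$_4$ if and only if
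\begin{equation}\label{Eq_der}
f(x+a)+f(x)+\Tr(c^2ax)\ \text{ is balanced for all } a\ne0.
\end{equation}

A function $q$ of degree at most $2$ is called {\it quadratic}. Its bilinear form $b(x,y)=q(x+y)+q(x)+q(y)+q(0)$ is alternating, and $q$ is bent if and only if $b$ is nondegenerate. In that case a subspace $X$ is {\it coisotropic} for $q$ if it contains its orthogonal space $X^\perp$ with respect to $b$. We denote by $\mathcal Q_n$ the set of forms $\sum_{j<k}B_{jk}x_jx_k$, and identify it with the set of alternating matrices $B$. For even $n$, the proportion of nonsingular matrices in $\mathcal Q_n$ is $\prod_{j=1}^{n/2}(1-2^{1-2j})>0.41$, see \cite[Ch. 15]{MS77}.

The Reed-Muller code $\RM(k,n)$ consists of the functions of degree at most $k$ and has minimum weight $2^{n-k}$. The {\it code} of a bent set $\mathcal F$ with $|\mathcal F|\ge2$ is the union of the cosets $f+\RM(1,n)$, $f\in\mathcal F$. It has $2^{n+1}|\mathcal F|$ words and minimum distance $2^{n-1}-2^{n/2-1}$. Two codes are {\it equivalent} if they differ by a permutation of the $2^n$ positions and a translation.

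We need the Kerdock sets over an arbitrary binary field \cite{Kantor82}. Let $K=\F_{2^r}$, let $F$ be an extension of $K$ of odd degree, and let $T:F\to K$ and $\tr:K\to\F_2$ be the traces. Then $T(k)=k$ for $k\in K$. The $K$-bilinear form $T(xy)+T(x)T(y)$ is alternating, so we can fix a quadratic Boolean function $Q$ on $F$ with $Q(0)=0$ and bilinear form $\tr(T(xy)+T(x)T(y))$. Define
\begin{equation}\label{Eq_qc}
q_c(x,\alpha)=Q(cx)+\tr(\alpha T(cx)),\qquad c,x\in F,\ \alpha\in K.
\end{equation}

\begin{Lemma}\label{Lem_Ker}
If $c\ne c'$, then $q_c+q_{c'}$ is bent, and $X=F\times\{0\}$ is coisotropic for it.
\end{Lemma}

{\bf Proof}: A vector $(x,\alpha)$ lies in the radical of the bilinear form of $q_c+q_{c'}$ if and only if
$$T(cx)=T(c'x)\quad\text{and}\quad (c+c')^2x+cT(cx)+c'T(c'x)+(c+c')\alpha=0.$$
These equations give $(c+c')x=T(cx)+\alpha\in K$. Hence $(c+c')x=T((c+c')x)=0$, so $x=0$ and $\alpha=0$. This proves bentness.

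On $X$ the bilinear form is the trace of an alternating $K$-bilinear form on a space of odd $K$-dimension. Therefore $X\cap X^\perp$ contains a $K$-line. Since $X^\perp$ has dimension $r$ over $\F_2$, it equals this line.\hfill$\Box$

\vspace{1mm}

For even $n$, the {\it Kerdock set} $\mathcal K_n$ is the case $r=1$, $F=\F_{2^{n-1}}$, $Q=\sigma_2$. Its members are
$$q_c(x,\alpha)=\sigma_2(cx)+\alpha\Tr(cx),\qquad c\in\F_{2^{n-1}}.$$

The following notation is fixed for the rest of the paper.
\begin{enumerate}
\item $[n]=\{1,\dots,n\}$, and $x^S=\prod_{j\in S}x_j$;
\item $\pi=1+i$, and $\nu$ is the $\pi$-adic valuation on $\Z[i]$, so that $\nu(2)=2$, $\nu(0)=\infty$ and $\Z[i]/(\pi)=\F_2$;
\item $\Lambda_n=\F_2[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$, a graded algebra with basis $\{z^S\}$, in which every linear form has square zero and every element with constant term $1$ is invertible;
\item $\deg\eta$, for $\eta\in\Lambda_n$, is the largest degree of a monomial of $\eta$.
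\end{enumerate}

\section{Connections between flat spectra and leading forms}

In this section, we translate flatness into a condition in $\Lambda_n$. Every function $U:\{0,1\}^n\to\{\pm1,\pm i\}$ has a unique expansion
$$U(x)=\sum_{S\subseteq[n]}U_S\,x^S,\qquad U_S\in\Z[i],$$
which is the numerical normal form of Carlet and Guillot \cite{CG99}. Define the {\it excess} and the {\it leading form} of $U$ by
$$e(U)=\max_S\,\bigl(|S|-\nu(U_S)\bigr),\qquad \omega(U)=\sum_{S:\ |S|-\nu(U_S)=e(U)}z^S\in\Lambda_n.$$
Clearly $\omega(U)\ne0$. Since $U_\emptyset=U(0)$ is a unit, we have $e(U)\ge0$, and $\omega(U)$ is invertible if $e(U)=0$. The span of the functions $\pi^{|S|}x^S$ over $\Z[i]$ is the complex Barnes-Wall lattice (see \cite{NRS01}), so the excess measures how far $U$ lies outside this lattice. No lattice theory is needed below.

\begin{Lemma}\label{Lem_mult}
If $e(U')=0$, then $e(UU')=e(U)$ and $\omega(UU')=\omega(U)\omega(U')$.
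\end{Lemma}

{\bf Proof}: Put $e=e(U)$. Since $x_j^2=x_j$, for every $R\subseteq[n]$ we have
$$\pi^{e-|R|}(UU')_R=\sum_{S\cup S'=R}\pi^{|S\cap S'|}\bigl(\pi^{e-|S|}U_S\bigr)\bigl(\pi^{-|S'|}U'_{S'}\bigr).$$
The two bracketed factors lie in $\Z[i]$, and their residues modulo $\pi$ are the coefficients of $\omega(U)$ and $\omega(U')$. So the left side lies in $\Z[i]$. Only disjoint pairs contribute to its residue, which is therefore the coefficient of $z^R$ in $\omega(U)\omega(U')$. This product is nonzero because $\omega(U')$ is invertible, and both claims follow.\hfill$\Box$

\vspace{1mm}

\begin{Lemma}\label{Lem_quad}
The following functions have excess $0$.
\begin{enumerate}
\item[(1)] $i^{\lambda(x)}$, where $\lambda(x)=\sum_{j\in J}x_j$ is a linear Boolean function. Its leading form is $1+\sum_{j\in J}z_j$.
\item[(2)] $i^{\wt(cx)}$, where $c\in\F_{2^n}$. Its leading form is $E_c=\prod_{j=1}^n(1+(M_cz)_j)$, where $M_c$ is the matrix of $x\mapsto cx$.
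\item[(3)] $(-1)^{q(x)}$, where $q$ is quadratic with alternating matrix $B$. Its leading form is $E(q)=\prod_{j<k}(1+B_{jk}z_jz_k)$.
\end{enumerate}
\end{Lemma}

{\bf Proof}: We have
$$i^{\lambda(x)}=1+(i-1)\sum_{\emptyset\ne S\subseteq J}(-2)^{|S|-1}x^S.$$
The coefficient of $x^S$ in the sum contributes the valuation $2|S|-1\ge|S|$, with equality only for $|S|=1$. This is (1). The function in (2) is the product of the functions $i^{(M_cx)_j}$, so Lemma \ref{Lem_mult} applies. The function in (3) is a product of factors $-1$, $1-2x_j$ and $1-2x_jx_k$. They have excess $0$ and leading forms $1$, $1$ and $1+z_jz_k$.\hfill$\Box$

\vspace{1mm}

The next lemma is a complex version of the divisibility property of bent functions in \cite{CG99}.

\begin{Lemma}\label{Lem_flat}
If $U$ is flat and $e(U)\ge1$, then $\deg\omega(U)\le n-e(U)-1$.
\end{Lemma}

{\bf Proof}: Each $\widehat U(u)$ is a Gaussian integer of norm $2^n$, hence $\pi^n$ times a unit. Fourier inversion and the identity $(-1)^{u\cdot x}=\prod_{j:\,u_j=1}(1-2x_j)$ give
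$$U_S=2^{-n}(-2)^{|S|}\sum_{u:\ u_j=1\ \forall j\in S}\widehat U(u).$$
For $S=[n]$ this shows $|S|-\nu(U_S)=0<e(U)$, so $z^{[n]}$ does not occur in $\omega(U)$. For $S\ne[n]$ the sum has an even number of terms. All units are $1$ modulo $\pi$, so $\nu(U_S)\ge-2n+2|S|+n+1$. If $z^S$ occurs in $\omega(U)$, we get $e(U)=|S|-\nu(U_S)\le n-|S|-1$.\hfill$\Box$

\vspace{1mm}

\begin{Theorem}\label{Thm_lead}
Let $f\in\mathcal B_n$ have degree $d\ge3$, and let $\omega=\omega((-1)^f)$.
\begin{enumerate}
\item[(1)] The monomials of $\omega$ have degree at least $d$, and their degrees all have the same parity.
\item[(2)] If $f$ is $c$-bent$_4$, then $\deg(\omega E_c)\le n-d+1$.
\item[(3)] If $q$ is quadratic and $f+q$ is bent, then $\deg(\omega E(q))\le n-d$.
\end{enumerate}
\end{Theorem}

{\bf Proof}: Let $U=(-1)^f=1-2f$ and $e=e(U)$. For $S\ne\emptyset$ the coefficient $U_S$ is an even integer, and $U_S/2$ is odd exactly when $x^S$ occurs in the algebraic normal form of $f$. A monomial of degree $d$ therefore gives $e\ge d-2\ge1$. If $z^S$ occurs in $\omega$, then $S\ne\emptyset$ and $|S|=e+\nu(U_S)$, where $\nu(U_S)$ is even and positive. So $|S|\ge e+2\ge d$ and $|S|\equiv e\pmod2$, which proves (1).

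By Lemmas \ref{Lem_mult} and \ref{Lem_quad}, the functions $U(x)i^{\wt(cx)}$ and $U(x)(-1)^{q(x)}$ have excess $e$ and leading forms $\omega E_c$ and $\omega E(q)$. Now Lemma \ref{Lem_flat} gives (2). In case (3) it gives $\deg(\omega E(q))\le n-e-1$. Here $n$ is even and all monomials of $\omega E(q)$ have degree congruent to $e$ modulo $2$, so the degree is at most $n-e-2\le n-d$.\hfill$\Box$

\vspace{1mm}

Multiplication by $E_c$ or $E(q)$ does not change the terms of lowest degree in $\omega$. So for a single flat spectrum, Theorem \ref{Thm_lead} recovers the known bounds $d\le\lceil\frac n2\rceil$ and $d\le\frac n2$. Its use for many spectra comes from the fact that $\omega$ does not depend on the transform.

\section{Number of flat spectra of a function of given degree}

In this section, we count the solutions of the conditions in Theorem \ref{Thm_lead}. The main step is to show that each admissible $c$ is a root of high multiplicity of one polynomial.

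\begin{Lemma}\label{Lem_poly}
Let $s\ge1$, and let $\omega\in\Lambda_m$ be nonzero with all monomials of degree at least $s_0$. Then the number of $c\in\F_{2^m}$ with $\deg(\omega E_c)\le m-s$ is at most $(2^m-2^{s_0})/(2^s-1)$.
\end{Lemma}

{\bf Proof}: Extend the scalars of $\Lambda_m$ to $\F_{2^m}$. For any $m\times m$ matrix $M$ over this field, the coefficient of $z^S$ in $\prod_j(1+(Mz)_j)$ is $\sum_{|R|=|S|}\det M_{R,S}$, because permanents and determinants agree in characteristic $2$. By the Cauchy-Binet formula, the square of this coefficient is
$$\sum_{|R|=|S|}(\det M_{R,S})^2=\det\bigl((M^\top M)_{S,S}\bigr).$$
Hence the product $\prod_j(1+(Mz)_j)$ depends only on $M^\top M$.

Let $\beta_1,\dots,\beta_m$ be the self-dual basis and put $I=\{0,\dots,m-1\}$. Let $G$ be the matrix with entries $\beta_j^{2^a}$, where $a\in I$ indexes the rows, and let $D_c$ be the diagonal matrix with entries $c^{2^a}$. Self-duality says that $G^\top=G^{-1}$ and $M_c=G^\top D_cG$. Thus $M_c^\top M_c=(D_cG)^\top(D_cG)$. In terms of the linear forms $y_a=(Gz)_a$ we obtain
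$$E_c=\prod_{a\in I}(1+c^{2^a}y_a).$$
The $y_a$ are linearly independent and have square zero, so the products $y^R$, $R\subseteq I$, form another homogeneous basis of the algebra. Write $\omega=\sum_R\omega_Ry^R$, and define
$$P(Y)=\sum_{R\subseteq I}\omega_R\prod_{a\in I\setminus R}Y^{2^a}\in\F_{2^m}[Y].$$
Different sets $R$ give different powers of $Y$, so $P\ne0$. If $\omega_R\neq0$, then $|R|\ge s_0$ and $\sum_{a\in R}2^a\ge2^{s_0}-1$. Hence $\deg P\le2^m-2^{s_0}$.

Let $J\subseteq I$ and $j=\sum_{a\in J}2^a$. Since $(c+Y)^{2^a}=c^{2^a}+Y^{2^a}$, the coefficient of $Y^j$ in $P(c+Y)$ is
$$\sum_{R\subseteq I\setminus J}\omega_R\prod_{a\in I\setminus(R\cup J)}c^{2^a}.$$
This is also the coefficient of $y^{I\setminus J}$ in $\omega E_c$. If $\deg(\omega E_c)\le m-s$, it vanishes whenever $|J|<s$. Every integer $j$ with $0\le j<2^s-1$ has fewer than $s$ binary ones. Thus $c$ is a root of $P$ of multiplicity at least $2^s-1$, and the bound follows.\hfill$\Box$

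\vspace{1mm}

\begin{Theorem}\label{Thm_field}
A function $f\in\mathcal B_n$ of degree $d\ge3$ is $c$-bent$_4$ for at most
$$\frac{2^n-2^d}{2^{d-1}-1}$$
values $c\in\F_{2^n}$.
\end{Theorem}

{\bf Proof}: By Theorem \ref{Thm_lead}, Lemma \ref{Lem_poly} applies with $m=n$, $s_0=d$ and $s=d-1$.\hfill$\Box$

\vspace{1mm}

For the Kerdock set we remove one variable. This step is the counterpart, for leading forms, of the correspondence in \cite{Su13} between negabent functions in an odd number of variables and bent functions in one more variable.

\begin{Theorem}\label{Thm_Ker}
Let $n$ be even and let $f\in\mathcal B_n$ have degree $d\ge3$. Then $f+q$ is bent for at most
$$\frac{2^{n-1}-2^{d-1}}{2^{d-1}-1}$$
members $q$ of the Kerdock set $\mathcal K_n$.
\end{Theorem}

{\bf Proof}: Put $m=n-1$, and let $z_n$ correspond to the variable $\alpha$. Write $\omega=\omega((-1)^f)=\omega_0+z_n\omega_1$ with $\omega_0,\omega_1\in\Lambda_m$. By Theorem \ref{Thm_lead}(1), the degrees occurring in $\omega_0$ and in $\omega_1$ have opposite parities. So $\omega_0+\omega_1$ is nonzero, and its monomials have degree at least $d-1$.

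Suppose that $f+q_c$ is bent. Let $1+\ell$ be the leading form of $i^{\Tr(cx)}$, and note that $(1+\ell)^2=1$. By Fact \ref{Fact1},
$$(-1)^{q_c(x,\alpha)}=i^{\wt(cx)}\bigl(i^{\Tr(cx)}\bigr)^3(-1)^{\alpha\Tr(cx)}.$$
Lemmas \ref{Lem_mult} and \ref{Lem_quad} give $E(q_c)=E'(1+z_n\ell)$, where $E'=(1+\ell)E_c$. Hence
$$\omega E(q_c)=\omega_0E'+z_n(\omega_1+\ell\omega_0)E'.$$
By Theorem \ref{Thm_lead}(3), $\omega_0E'$ has degree at most $n-d$, and $(\omega_1+\ell\omega_0)E'$ has degree at most $n-d-1$. Therefore
$$(\omega_0+\omega_1)E_c=(\omega_0+\omega_1)(1+\ell)E'=\omega_0E'+(1+\ell)(\omega_1+\ell\omega_0)E'$$
has degree at most $n-d=m-(d-1)$. Now apply Lemma \ref{Lem_poly} to $\omega_0+\omega_1$ with $s=s_0=d-1$.\hfill$\Box$

\vspace{1mm}

Both bounds decrease with $d$, and the case $d=3$ gives the following.

\begin{Corollary}\label{Cor_third}
A function that is $c$-bent$_4$ for at least one third of all $c\in\F_{2^n}$ is quadratic. A bent set containing at least one third of $\mathcal K_n$ consists of quadratic functions.
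\end{Corollary}

Next we let $q$ range over all quadratic forms, that is, we count the bent functions in a coset of $\RM(2,n)$.

\begin{Lemma}\label{Lem_rand}
Let $\omega\in\Lambda_n$ be nonzero, with all monomial degrees of the same parity. If $q\in\mathcal Q_n$ is uniformly random and $s\ge1$, then
$$\Pr\bigl[\deg(\omega E(q))\le n-s\bigr]\le\varphi(s):=2(1-2^{-s})\,2^{-s(s-1)/2}.$$
\end{Lemma}

{\bf Proof}: We use induction on $n$, the case $n=0$ being trivial. Put $\kappa=n-\deg(\omega E(q))$. The parity of $\kappa$ does not depend on $q$. Since $\varphi$ is decreasing and $\varphi(1)=1$, we may assume that $s\ge2$ and $s\equiv\kappa\pmod2$.

Write $\omega=\omega_0+z_n\omega_1$ and $E(q)=E(q')(1+z_n\ell)$. Here $q'\in\mathcal Q_{n-1}$ and the linear form $\ell\in\Lambda_{n-1}$ are uniform and independent. With $\eta=\omega_0E(q')$ we have
$$\omega E(q)=\eta+z_n\bigl(\omega_1E(q')+\ell\eta\bigr).$$
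If $\omega_0=0$, the claim is the induction hypothesis for $\omega_1$. Otherwise put $\rho=n-1-\deg\eta$. Then $\kappa\le\rho+1$ and $\kappa\equiv\rho+1\pmod 2$. So $\kappa\ge s$ implies that either $\rho\ge s+1$, or $\rho=s-1$ and $\kappa=s$.

Fix $q'$ with $\rho=s-1$, and let $\eta^*$ be the homogeneous part of $\eta$ of top degree. If $\kappa=s$, then $\ell\eta^*$ must equal the part of degree $n-\rho$ of $\omega_1E(q')$. Choose a monomial $z^S$ of $\eta^*$. If $\ell$ involves only the $\rho$ variables $z_j$ with $j\in[n-1]\setminus S$, then the coefficient of $z_jz^S$ in $\ell\eta^*$ is the coefficient of $z_j$ in $\ell$. Thus the linear map $\ell\mapsto\ell\eta^*$ has rank at least $\rho$, and $\kappa=s$ has conditional probability at most $2^{1-s}$. By the induction hypothesis for $\omega_0$,
$$\Pr[\kappa\ge s]\le\varphi(s+1)+2^{1-s}\varphi(s-1)\le2\bigl(2^{-s}+1-2^{1-s}\bigr)2^{-s(s-1)/2}=\varphi(s).$$
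\hfill$\Box$

\vspace{1mm}

\begin{Theorem}\label{Thm_all}
Let $n$ be even and let $f\in\mathcal B_n$ have degree $d\ge3$. The proportion of bent functions in the coset $f+\RM(2,n)$ is less than $2^{1-d(d-1)/2}$.
\end{Theorem}

{\bf Proof}: Affine terms do not affect bentness, so it suffices to consider $f+q$ with $q\in\mathcal Q_n$. Combine Theorem \ref{Thm_lead} with Lemma \ref{Lem_rand} for $s=d$.\hfill$\Box$

\vspace{1mm}

The bent-negabent functions in \cite{Su13} come from a carefully chosen linear substitution in a bent function. Such substitutions are necessarily rare.

\begin{Corollary}
Let $n$ be even and $\deg(f)=d\ge3$. The proportion of $A\in GL(n,\F_2)$ for which $f(Ax)$ is negabent is less than $5\cdot2^{-d(d-1)/2}$.
\end{Corollary}

{\bf Proof}: By Fact \ref{Fact1}, $f(Ax)$ is negabent if and only if $f(x)+\sigma_2(A^{-1}x)$ is bent. The matrix of $\sigma_2(A^{-1}x)$ is uniformly distributed over the nonsingular alternating matrices. These form a proportion greater than $0.41$ of $\mathcal Q_n$, so Theorem \ref{Thm_all} gives the result.\hfill$\Box$

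\section{Construction of large nonquadratic bent sets}

By Corollary \ref{Cor_third}, a nonquadratic bent set cannot be obtained by changing a few members of $\mathcal K_n$. We start instead from the sets of Lemma \ref{Lem_Ker} with $r\ge2$ and change almost all members at once. This is possible because one subspace is coisotropic for all pairs.

\subsection{Modifying a quadratic bent function}

The next lemma is an instance of the known principle of concatenating functions with disjoint Walsh spectra, see \cite{LM09,CMM12}.

\begin{Lemma}\label{Lem_slice}
Let $q$ be a quadratic bent function on a product $X\times A$ of $\F_2$-spaces, and suppose that $X$ is coisotropic for $q$. Then
$$q(x+t(\alpha),\,p(\alpha))+g(\alpha),\qquad x\in X,\ \alpha\in A,$$
is bent for all maps $t:A\to X$, $g:A\to\F_2$ and all permutations $p$ of $A$.
\end{Lemma}

{\bf Proof}: Regard $X$ and $A$ as subspaces, and let $b$ be the bilinear form of $q$. Fix a linear function $u$ on $X$ and put
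$$W_\alpha=\sum_{x\in X}(-1)^{q(x,\alpha)+u(x)}.$$
For $v\in X^\perp\subseteq X$, replacing $x$ by $x+v$ changes the exponent by
$$L_\alpha(v)=q(v,0)+q(0,0)+u(v)+b(v,\alpha).$$
This does not depend on $x$ and is linear in $v\in X^\perp$. So $W_\alpha=0$ unless $L_\alpha=0$. As $b$ is nondegenerate, $\alpha\mapsto b(\cdot,\alpha)$ is a bijection from $A$ to the dual space of $X^\perp$. Hence $L_\alpha=0$ for exactly one $\alpha$. For this $\alpha$ we have $|W_\alpha|=|X\times A|^{1/2}$, because $q$ is bent.

Now take a linear function on $X\times A$ whose restriction to $X$ is $u$. The Walsh sum of the modified function at it has the form $\sum_\alpha\pm W_{p(\alpha)}$, so its absolute value is $|X\times A|^{1/2}$.\hfill$\Box$

\subsection{Bent sets of size $2^{n-r}$}

Let $r\ge2$ and $2r\mid n$. Then $F=\F_{2^{n-r}}$ has odd degree over $K=\F_{2^r}$, and the functions (\ref{Eq_qc}) have $n$ variables.

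\begin{Theorem}\label{Thm_con}
For every map $t:K\to F$, every permutation $p$ of $K$ and all functions $g_c:K\to\F_2$, the $2^{n-r}$ functions
\begin{equation}\label{Eq_fc}
f_c(x,\alpha)=q_c(x+t(\alpha),\,p(\alpha))+g_c(\alpha),\qquad c\in F,
\end{equation}
form a bent set. In particular:
\begin{enumerate}
\item[(1)] There is a bent set of size $2^{n-r}$ in which the sum of any two distinct members has degree exactly $r$.
\item[(2)] If $n\ge4r$, there is a bent set of size $2^{n-r}$ that contains $0$ and $\sigma_2$, and in which all but $2^r$ members are bent-negabent of degree $r+1$. Its code is not equivalent to a subcode of $\RM(r-1,n)$.
\end{enumerate}
\end{Theorem}

{\bf Proof}: For $c\ne c'$, the sum $f_c+f_{c'}$ is bent by Lemmas \ref{Lem_Ker} and \ref{Lem_slice}.

(1) Take $t=0$, $g_c=0$ and $p(\alpha)=\alpha^{2^r-2}$, a permutation of algebraic degree $r-1$. Then
$$f_c+f_{c'}=Q(cx)+Q(c'x)+\tr\bigl(p(\alpha)T((c+c')x)\bigr).$$
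The linear map $x\mapsto T((c+c')x)$ is onto $K$, so the last term has degree $r$. Each of its monomials involves $\alpha$, so none of them cancels.

(2) Let $\delta(\alpha)=\alpha^{2^r-1}\in\{0,1\}$, a Boolean function of degree $r$. With $\Tr=\tr\circ T$ we have
$$q_c(x+\delta(\alpha),\alpha)=q_c(x,\alpha)+\delta(\alpha)\Tr\bigl((c^2+cT(c))x\bigr)+\delta(\alpha)\bigl(Q(c)+\tr(\alpha T(c))\bigr).$$
The last term depends only on $\alpha$. Therefore the functions
\begin{equation}\label{Eq_hc}
h_c(x,\alpha)=q_c(x,\alpha)+\delta(\alpha)\Tr\bigl(c(c+T(c))x\bigr),\qquad c\in F,
\end{equation}
have the form (\ref{Eq_fc}) with $t=\delta$ and $p$ the identity. Now $c(c+T(c))=0$ if and only if $c\in K$. So $h_c=q_c$ for $c\in K$, and $h_c$ has degree $r+1$ for $c\notin K$.

Fix $\theta\in K\setminus\F_2$ and replace $h_\theta$ by $h_\theta+1+\delta(\alpha)$. The resulting set $\mathcal F$ is still of the form (\ref{Eq_fc}). For $c\in K$, the bilinear form of $q_c$ at $(x,\alpha)$, $(y,\beta)$ is
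$$\tr\bigl(c^2(T(xy)+T(x)T(y))+c(\alpha T(y)+\beta T(x))\bigr),$$
which is additive in $c$. Hence $q_1+q_\theta+q_{1+\theta}$ is affine. It follows that the linear span of the code $\mathcal C$ of $\mathcal F$ contains $1+\delta(\alpha)$, a word of weight $2^{n-r}$.

Suppose that a translate of a permuted copy of $\mathcal C$ lies in $\RM(r-1,n)$. Since $0\in\mathcal C$, the translation vector lies in $\RM(r-1,n)$, and then so do the permuted copy and its span. This is impossible, because $\RM(r-1,n)$ has minimum weight $2^{n-r+1}$.

Finally, $\mathcal F$ contains $0$ and the quadratic bent function $q_1$. A linear substitution turns $q_1$ into $\sigma_2$ plus an affine function. Apply it to all members and drop this affine function. The new set contains $0$ and $\sigma_2$, and its other members are bent-negabent by Fact \ref{Fact1}.\hfill$\Box$

\vspace{1mm}

The cases $r=2$ and $r=3$ come closest to the Kerdock set, whose code has $2^{2n}$ words.

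\begin{Corollary}\label{Cor_half}
If $4\mid n$ and $n\ge8$, there is a bent set of size $2^{n-2}$ that contains $0$ and in which all but four members have degree $3$. If $6\mid n$ and $n\ge12$, there is a binary code of length $2^n$, size $2^{2n-2}$ and minimum distance $2^{n-1}-2^{n/2-1}$ that is not equivalent to a subcode of $\RM(2,n)$.
\end{Corollary}

\begin{Remark}
The two statements concern different notions of equivalence. The degrees of the pairwise sums in a bent set do not change under affine substitutions, under adding affine functions to members, or under adding one function to all members. So the set for $r=2$ is not equivalent to a quadratic bent set. Its code, however, is mapped into $\RM(2,n)$ by the nonlinear permutation $(x,\alpha)\mapsto(x+\delta(\alpha),\alpha)$ of the positions. This is why the second statement uses $r=3$.
\end{Remark}

\subsection{Tightness of the bounds}

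\begin{Theorem}\label{Thm_tight}
Let $3\le d<n$.
\begin{enumerate}
\item[(1)] If $d\mid n$, some function of degree $d$ is $c$-bent$_4$ for at least $2^{n-d}-1$ values of $c$.
\item[(2)] If $n$ is even and $(d-1)\mid(n-1)$, there is a function $f$ of degree $d$ such that $f+q$ is bent for at least $2^{n-d}-1$ members $q$ of $\mathcal K_n$.
\item[(3)] If $n$ is even and $n\ge2d$, the proportion of bent functions in $x_1\cdots x_d+\RM(2,n)$ is greater than $2^{-2-d(d-1)/2}$.
\item[(4)] If $n\ge6$ is even, then $x_1x_2x_3$ and suitable $2^{n-4}-1$ members of $\mathcal K_n$ form a bent set.
\end{enumerate}
\end{Theorem}

{\bf Proof}: (1) Let $T$ be the trace from $\F_{2^n}$ to $K=\F_{2^d}$, and let $f(x)=g(T(x))$ with $\deg(g)=d$. There are $2^{n-d}-1$ elements $c\ne0$ with $T(1/c)=0$. We check (\ref{Eq_der}) for each of them. If $c^2a\notin K$, then on each coset of $\ker T$ the function $\Tr(c^2ax)$ is balanced and $f(x+a)+f(x)$ is constant. If $c^2a=k\in K\setminus\{0\}$, then $T(a)=kT(1/c)^2=0$. So $f(x+a)=f(x)$, and the function in (\ref{Eq_der}) is linear and nonzero.

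(2) Let $T$ be the trace from $\F_{2^{n-1}}$ to $K=\F_{2^{d-1}}$, and let $f(x,\alpha)=g(T(x),\alpha)$ with $\deg(g)=d$. Then $f$ is constant on the cosets of $X=\ker T\times\{0\}$, which has codimension $d$. Let $c$ be one of the $2^{n-d}-1$ nonzero elements with $T(1/c)=0$. By Lemma \ref{Lem_slice}, it suffices to show that $X$ is coisotropic for $q_c$. The bilinear form of $q_c$ on $X$ is
$$\Tr(c^2xy)+\Tr(cx)\Tr(cy).$$
The vectors $k/c^2$, $k\in K$, and $1/c$ lie in $\ker T$. For $x=k/c^2$ and $y\in\ker T$, both $\Tr(c^2xy)$ and $\Tr(cx)$ vanish. For $x=1/c$ the two terms cancel, since $\Tr(1)=1$. Moreover $T(1/c)=0$ forces $c\notin K$, because $T$ is the identity on $K$, and so $1/c$ is not of the form $k/c^2$. Hence $X\cap X^\perp$ has dimension at least $d=\dim X^\perp$.

(3) Let $X$ be given by $x_1=\dots=x_d=0$, and let $q$ have nonsingular matrix $B$. Then $X^\perp$ is spanned by the first $d$ columns of $B^{-1}$. By Lemma \ref{Lem_slice}, $x_1\cdots x_d+q$ is bent whenever the upper left $d\times d$ block of $B^{-1}$ is zero. Inversion permutes the nonsingular alternating matrices, so we count the nonsingular alternating matrices of the shape
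$$\begin{pmatrix}0&C\\ C^\top&D\end{pmatrix}.$$
Such a matrix is nonsingular exactly when $C$ has rank $d$ and $D$ is nondegenerate on $\ker C$. Their proportion in $\mathcal Q_n$ is therefore
$$2^{-d(d-1)/2}\prod_{j=n-2d+1}^{n-d}(1-2^{-j})\prod_{j=1}^{n/2-d}(1-2^{1-2j}).$$
The two products together exceed $\prod_{j\ge1}(1-2^{-j})>\frac14$.

(4) Let $\mathcal S$ consist of $0$ and the inverses of the matrices of the nonzero members of $\mathcal K_n$. Since $B_1^{-1}+B_2^{-1}=B_1^{-1}(B_1+B_2)B_2^{-1}$, the $2^{n-1}$ alternating matrices in $\mathcal S$ have nonsingular differences. So for $y\ne0$ the map $B\mapsto By$ is a bijection from $\mathcal S$ to the hyperplane $\{v:v\cdot y=0\}$. Consequently $w^\top By$ is balanced on $\mathcal S$ whenever $w$ and $y$ are linearly independent. Every nonzero linear combination of $B_{12}$, $B_{13}$, $B_{23}$ has this form. Thus exactly $2^{n-4}$ matrices of $\mathcal S$, one of which is $0$, have zero upper left $3\times3$ block. The criterion in the proof of (3) finishes the argument.\hfill$\Box$

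\vspace{1mm}

Under the hypotheses of Theorem \ref{Thm_tight}, the bounds of Theorems \ref{Thm_field}, \ref{Thm_Ker} and \ref{Thm_all} thus exceed the true maxima by factors of at most $\frac83$, $\frac{2^{d-1}}{2^{d-1}-1}$ and $8$, respectively.

\subsection{Examples for $n=8$ and $n=10$}

\begin{Example}
Take $n=8$ and $r=2$, so that $F=\F_{64}$, $K=\F_4$ and $T(x)=x+x^4+x^{16}$. We may choose $Q(x)=\Tr(x^5)$. The functions (\ref{Eq_hc}) become
$$h_c(x,\alpha)=\Tr\bigl(c^5x^5+c\alpha x+(c^5+c^{17})\alpha^3x\bigr),\qquad c,x\in\F_{64},\ \alpha\in\F_4.$$
They form a bent set of size $64$ with $60$ cubic members. No bent set in $8$ variables has more than $128$ members.
\end{Example}

\begin{Example}
Take $n=10$ and $d=4$. The function
$$f(x,\alpha)=\alpha\,(x+x^8+x^{64})^7,\qquad x\in\F_{512},\ \alpha\in\F_2,$$
has degree $4$. By the proof of Theorem \ref{Thm_tight}(2), $f+q$ is bent for at least $63$ of the $512$ members $q$ of $\mathcal K_{10}$. By Theorem \ref{Thm_Ker}, no function of degree $4$ achieves more than $72$.
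\end{Example}

\end{document}
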